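\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Main Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bs}{\backslash}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\el}{\varepsilon_{\mathrm{long}}}
\newcommand{\es}{\varepsilon_{\mathrm{short}}}

\begin{document}

\title[Gelfand-Graev models and Hecke algebra modules]{Generalized Gelfand-Graev models and induced Iwahori-Hecke algebra modules}
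\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brubaker, Bump and Friedberg matched three unique models with modules induced from characters of the finite Hecke algebra. They proposed that generalized Gelfand-Graev representations should supply a model for every irreducible module. We determine exactly which irreducible modules arise from a nonzero nilpotent orbit. Besides the Whittaker and Bessel cases there are new unique models for $Sp_{2n}$, $SO_5$, $G_2$ and $F_4$, and no other module occurs. We evaluate the spherical and Iwahori-fixed vectors in the new models.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Brubaker, Bump and Friedberg \cite{bbf} showed that the spherical, Whittaker and Bessel functionals on unramified principal series are governed by linear characters of the finite Hecke algebra. They asked whether every linear character has such a functional. They also proposed Kawanaka's generalized Gelfand-Graev representations \cite{kawanaka} as a source of models for all irreducible modules. We will decide, for all nilpotent orbits and all irreducible modules, when such a model exists.

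The answer is easily described for linear characters. If there are two root lengths, there are two characters besides the trivial and sign characters. We write $\el$ for the one equal to $-1$ on long simple roots and $q$ on short ones, and $\es$ for the opposite one. On $SO_{2n+1}$ the Bessel model accounts for $\el$, and \cite{bbf} left $\es$ open. We find that $\es$ has a model for $n=2$ and has none for $n\geq3$. On $Sp_{2n}$ with $n\geq3$, on $G_2$ and on $F_4$, it is $\es$ that has a model and $\el$ that does not.

Let $F$ be a finite extension of $\mathbb{Q}_p$ with $p$ odd. It has ring of integers $\OO$, maximal ideal $\p=(\pi)$ and residue field $k$ of order $q$. Let $G$ be a split almost simple group over $F$. In types $B_n$ ($n\geq2$) and $C_n$ ($n\geq3$) we take $G=SO_{2n+1}$ and $G=Sp_{2n}$, and in type $F_4$ we assume $p>3$. We use the same letter for a group and its $F$-points. Fix a Borel subgroup $B=TN$ over $\OO$, put $K=G(\OO)$, and let $I\subset K$ be the preimage of $B(k)$.

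Let $\HH=C_c(I\bs G/I)$ be the Iwahori-Hecke algebra, with finite Hecke algebra $\HH_0$ and Bernstein subalgebra $R=\C[X_*(T)]$. An $\HH_0$-module $E$ induces the module
\[ V_E=\HH\otimes_{\HH_0}E\simeq R\otimes E. \]
The universal principal series is $\II=C_c^\infty(T(\OO)N\bs G)$. It contains the characteristic functions $\phi_w$ of $T(\OO)NwI$, for $w$ in the Weyl group $W$, and the spherical vector $\phi^\circ=\sum_w\phi_w$. It carries a left action of $\HH$ that commutes with $G$ and satisfies $h\cdot\phi_1=\phi_1*h$.

Next we describe the models. Let $A\in\g=\operatorname{Lie}G$ be nilpotent. An $\mathfrak{sl}_2$-triple gives a grading $\g=\bigoplus\g_i$ with $A\in\g_2$. After conjugation we may assume that $T$ preserves the grading and that each simple root has degree $0$, $1$ or $2$. We call this degree its \emph{label}. Let $L$ and $U$ be the connected groups with Lie algebras $\g_0$ and $\g_{<0}$, and let $Z$ be the centralizer of $A$ in $L$. Fix a nontrivial character $\psi$ of $F$ and let $\kappa$ be the Killing form. There is a unique irreducible smooth representation $\eta_A$ of $U$ on which $\exp X$ acts by $\psi(\kappa(A,X))$ for $X\in\g_{\leq-2}$.

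A \emph{Gelfand-Graev pair} $(S,\sigma)$ consists of a group $S=Z_0U$, where $Z_0$ is any compact open subgroup of $Z$, and a smooth representation $\sigma$ of $S$ whose restriction to $U$ is a finite multiple of $\eta_A$. This includes the pairs proposed in \cite{bbf}, where $Z_0=Z\cap K$. The space of coinvariants
\[ \VV(S,\sigma)=(\II\otimes\sigma)_S \]
is a left $\HH$-module, isomorphic to $(\ind_S^G\sigma)^I$. It is the target of the universal $(S,\sigma)$-functional on $\II$.

\begin{question}
For which irreducible $\HH_0$-modules $E$ is there a Gelfand-Graev pair with $A\neq0$ such that $\VV(S,\sigma)\simeq V_E$?
\end{question}

For a linear character this is the refined question of \cite{bbf}, asked of a unique model whose vector $v_\varepsilon$ generates $V_\varepsilon$ (see the remark in Section~\ref{orbits}). We exclude $A=0$ because it realizes every $E$ tautologically: take $S=K$, and for $\sigma$ take the principal series representation of $G(k)$ attached to $E$.

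\begin{theorem}\label{main}
Let $E$ be an irreducible $\HH_0$-module. There is a Gelfand-Graev pair with $A\neq0$ and $\VV(S,\sigma)\simeq V_E$ if and only if $E$ appears in the following table.
\[
\begin{array}{l|l}
G&E\\ \hline
\text{simply laced}&\sign\\
SO_5&\sign,\ \el,\ \es\\
SO_{2n+1}\ (n\geq3)&\sign,\ \el\\
Sp_{2n}\ (n\geq3),\ G_2,\ F_4&\sign,\ \es
\end{array}
\]
In particular, no irreducible module of dimension greater than one occurs.
\end{theorem}

The models for $\es$ are built from small cuspidal representations of $Z(k)$.

\begin{theorem}\label{models}
Let $G$ be of type $C_n$ ($n\geq2$), $G_2$ or $F_4$. Take $\sigma=\eta_A\otimes\tau$ with the following data, normalized as in Section~\ref{existence}.
\begin{enumerate}
\item In type $C_n$ let $A$ have Jordan type $(2n-2,1,1)$, and in type $G_2$ let $A$ be a short root vector. Let $Z_0=SL_2(\OO)$, and let $\tau$ be dual to the odd Weil representation of $SL_2(k)$.
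\item In type $F_4$ let $A$ be of type $\tilde A_2$. Let $Z_0=G_2(\OO)$, and let $\tau$ be the cuspidal unipotent representation $G_2[1]$ of $G_2(k)$.
\end{enumerate}
Then there are a vector $v_0\in\sigma$ and an isomorphism $\VV(S,\sigma)\simeq V_{\es}\simeq R$ under which the functional $\LL(\phi)=[\phi\otimes v_0]$ satisfies
\[ \LL(\phi_1*h)=h\cdot1\qquad(h\in\HH). \]
Every unramified principal series has exactly one $S$-invariant pairing with $\sigma$, up to scalar.
\end{theorem}

The alternator formula of \cite{bbf} then acquires a meaning in these models. Put $c_\alpha=(q-\pi^{-\alpha^\vee})/(1-\pi^{-\alpha^\vee})$. Let $\chi$ be the character of $W$ equal to $-1$ on short reflections and $1$ on long ones.

\begin{theorem}\label{formula}
In the models of Theorem~\ref{models}, for every dominant coweight $\lambda$ and every $w\in W$,
\begin{align*}
\LL(\pi^{-\lambda}\phi_w)&=\delta_B^{1/2}(\pi^\lambda)\,T_w\pi^\lambda\cdot1,\\
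\LL(\pi^{-\lambda}\phi^\circ)&=\delta_B^{1/2}(\pi^\lambda)\prod_{\substack{\alpha>0\\ \mathrm{short}}}c_\alpha\ \sum_{w\in W}\chi(w)\,w\Bigl(\pi^\lambda\prod_{\substack{\alpha>0\\ \mathrm{long}}}c_\alpha\Bigr).
\end{align*}
On the left, $\pi^{-\lambda}$ acts by right translation.
\end{theorem}

We now indicate what was known. The entries $\sign$ and $\el$ of the table come from \cite{bbf}. Chan and Savin \cite{cs1,cs2} proved them in the form used here, and Luo \cite{luo} extended the Whittaker case to all reductive groups. Our existence criterion, Proposition~\ref{criterion}, follows the method of Chan and Savin. Grodzicki \cite{grodzicki} treated $\el$ for $GSp_4$, and for $GSp_{2n}$ under a uniqueness conjecture. He left $\es$ open already for $GSp_4$.

The subgroups in Theorem~\ref{models} are familiar. Those in (1) underlie the Fourier-Jacobi models of \cite{ggp} and, for $G_2$, of \cite{gs,lz}. The one in (2) appears in \cite{gh}. The Fourier coefficients of the $p$-adic representation induced from $G_2[1]$ were studied in \cite{hms}, and we prove what we need about them directly. The new points are the choice of $\tau$, the resulting Hecke modules, and the completeness of the table.

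We do not treat $p=2$, or $p=3$ in type $F_4$. The negative half of Theorem~\ref{main} concerns Gelfand-Graev pairs only. Examples~\ref{so7} and~\ref{sp4} show that both this class of pairs and the choice of classical forms matter.

\section{The $\HH$-module structure of $\VV(S,\sigma)$}

Our conventions for $\HH$ are those of \cite{hkp}. Write $T_\alpha=T_{s_\alpha}$ for a simple root $\alpha$. The Bernstein relation is
\begin{equation}\label{bernstein}
T_\alpha f=(s_\alpha f)T_\alpha+(q-1)\frac{f-s_\alpha f}{1-\pi^{-\alpha^\vee}}\qquad(f\in R).
\end{equation}
The elements $\cA_\alpha=(1-\pi^{-\alpha^\vee})T_\alpha-(q-1)$ satisfy the braid relations, and
\begin{equation}\label{intertwiner}
\cA_\alpha f=(s_\alpha f)\cA_\alpha,\qquad\cA_\alpha^2=(q-\pi^{\alpha^\vee})(q-\pi^{-\alpha^\vee}).
\end{equation}

Representations generated by their $I$-fixed vectors form a direct factor of the category of smooth representations. This factor is equivalent to the category of right $\HH$-modules \cite{borel,bk}. Since $\II^I$ is free on $\phi_1$, we may identify $\II$ with $C_c^\infty(I\bs G)$ and $\phi_1$ with $1_I$. Every $\Pi$ in this factor is isomorphic to $\Pi^I\otimes_\HH\II$. Writing $\VV=\VV(S,\sigma)$, we get
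\begin{equation}\label{tensor}
(\Pi\otimes\sigma)_S\simeq\Pi^I\otimes_\HH\VV.
\end{equation}

For a set $J$ of simple roots, let $Q_J\supset B$ be the standard parabolic subgroup, and put
\[ m_J=\dim\,(C^\infty(Q_J\bs G)\otimes\sigma)_S. \]
The $I$-fixed vectors of $C^\infty(Q_J\bs G)$ form the $\HH_0$-module induced from the character $T_\alpha\mapsto q$, $\alpha\in J$. So if $\VV\simeq V_E$, then (\ref{tensor}) gives
\begin{equation}\label{mJ}
m_J=\dim\{v\in E\mid T_\alpha v=qv\text{ for all }\alpha\in J\}.
\end{equation}

\section{Orbits on the flag variety}\label{orbits}

Every closed subgroup of $S$ is an increasing union of compact groups. Hence its coinvariants functor is exact, and modulus and unramified characters are trivial on it. We use the language of equivariant sheaves from \cite{bz}.

\begin{lemma}\label{compact}
Let a compact group $C$ act on a locally compact totally disconnected space $X$, and compatibly and smoothly on $\mathcal{F}=C_c^\infty(X,D)$, where $D$ is a vector space. Let $X'$ be the set of points $x$ at which the stalk $D$ has a nonzero vector fixed by the stabilizer $C_x$. Then $X'$ is open. The space $\mathcal{F}^C$ is finite dimensional if and only if $\sum_{x\in X'/C}\dim D^{C_x}$ is finite. In that case the sum equals $\dim\mathcal{F}^C$, and each orbit in $X'$ is open.
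\end{lemma}

\begin{proof}
Orbits are compact, so restriction to a finite union of orbits is surjective. It remains surjective on invariants, so $\mathcal{F}^C$ maps onto any finite direct sum of the spaces $D^{C_x}$, taken over distinct orbits. An invariant function is supported in $X'$, and if it is nonzero at $x$ then it is nonzero near $x$. The assertions follow.
\end{proof}

Call $x\in Q_J\bs G$ \emph{relevant} if $\sigma_{S_x}\neq0$. Every point of $B\bs G$ lying over a relevant point is relevant. Put $B_L=B\cap L$, and regard $\BB=B_L\bs L$ as a subset of the big cell $B\bs BLU$. For $x\in\BB$ the group $S_x$ is the stabilizer $Z_x$ of $x$ in $Z_0$.

The orbits of $LU$ give a finite filtration of $C^\infty(Q_J\bs G)\otimes\sigma$. The $U$-coinvariants of each piece are the sections of a $Z_0$-equivariant sheaf on a partial flag variety of $L$, with stalks $\sigma_{U_x}$. Thus an orbit with no relevant point contributes nothing to $m_J$. If the roots in $J$ have label $0$, the open orbit contributes
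\[ \YY_J=\bigl(C^\infty((Q_J\cap L)\bs L)\otimes\sigma\bigr)^{Z_0}. \]
We write $\YY=\YY_\emptyset$. The same filtration applies to $\II\otimes\sigma$, with each stalk tensored with $R$.

\begin{proposition}\label{bigcell}
Suppose that $\dim\YY<\infty$. Then every relevant point of $B\bs G$ lies in the big cell, and the relevant points of $\BB$ form finitely many open $Z_0$-orbits. Consequently $m_\emptyset=\dim\YY$, and as $R$-modules
\[ \VV\simeq\bigoplus_{x\in\BB/Z_0}R\otimes\sigma^{Z_x}. \]
\end{proposition}

\begin{proof}
The statement about $\BB$ is Lemma~\ref{compact}. Suppose that $x=Bwl$ is relevant, where $l\in L$ and $w\neq1$ keeps the positive roots of $L$ positive. Put $y=Bl\in\BB$, so that $S_x=Z_yU_x$.

Write $U_x$ as an increasing union of compact subgroups $C_n$ normalized by $Z_y$. The spaces $\sigma^{Z_yC_n}$ are nonzero, since they map onto $\sigma_{S_x}$. They decrease inside the finite dimensional space $\sigma^{Z_y}$. Hence $y$ is relevant and $U_x$ fixes a nonzero vector of $\sigma$.

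Choose a simple root $\alpha$ with $w\alpha<0$. Its label is $1$ or $2$, and $U_x$ contains $\exp(FX)$, where $X=\operatorname{Ad}(l^{-1})X_{-\alpha}$.

Suppose the label is $1$. The fixed vector is also fixed by $\exp X'$ for some small $X'\in\g_{-1}$ with $\kappa(A,[X,X'])\neq0$. The commutators of $\exp X'$ with $\exp(FX)$ act by nontrivial scalars, which is impossible.

Suppose the label is $2$. Then $\kappa(\operatorname{Ad}(l)A,X_{-\alpha})=0$. The line $FX_{-\alpha}$ is $B_L$-stable and the $L$-orbit of $A$ is Zariski dense in $\g_2$. So this equation defines a proper $Z$-stable subvariety of $\BB$. Such a subvariety has no interior, yet it contains the open orbit of $y$. This is again impossible.

The remaining assertions follow from the filtration.
\end{proof}

\begin{remark}
Suppose the model is unique, so that $\VV$ is free of rank one over $R$. An $R$-valued functional as in \cite{bbf} has the form $\phi\mapsto f([\phi\otimes v])$ with $f:\VV\to R$ linear over $R$. If it restricts to a surjective $\HH$-map $\II^I\to V_\varepsilon$, then $f$ is bijective and $\HH$-linear. Thus $\VV\simeq V_\varepsilon$.
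\end{remark}

If $\alpha$ has label $0$, a \emph{line of type $\alpha$} is a fibre of $\BB\to(Q_\alpha\cap L)\bs L$.

\begin{proposition}\label{lines}
Suppose that $\VV\simeq V_E$ and that $T_\alpha$ has the eigenvalue $q$ on $E$. Then $\alpha$ has label $0$. Moreover, some line of type $\alpha$ has no $F$-point on any proper $Z$-stable subvariety of $\BB$.
\end{proposition}

\begin{proof}
By (\ref{mJ}), $m_\emptyset$ is finite and $m_\alpha\neq0$. So $Q_\alpha\bs G$ has a relevant point. Its whole fibre in $B\bs G$ is relevant, and hence lies in the big cell. If $Bg$ is in the fibre with $g\in LU$, then so is $Bs_\alpha g$. This forces $s_\alpha$ into the Weyl group of $L$. After translation by $U$ the fibre is a line in $\BB$, and all its points have open $Z_0$-orbits.
\end{proof}

\section{The group $G_2$ inside $F_4$}

In this section $p>3$ and $Z$ is the Chevalley group $G_2$. Its maximal torus is $T'$, and its simple roots are $a$ (short) and $b$ (long). Let $P_1=L_1N_1$ and $P_2=L_2N_2$ be the standard parabolic subgroups whose Levi factors have roots $\pm a$ and $\pm b$. We need the following unipotent groups, listed with their roots:
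\[
\begin{array}{ll}
C:\ 3a+b,\ 3a+2b;&\quad N_2'=[N_2,N_2]=CU_{2a+b};\\
N':\ b,\ 3a+b,\ 3a+2b;&\quad N''=N'U_{2a+b}.
\end{array}
\]
The long roots generate $G'=SL_3$, with Borel subgroup $B'=T'N'$ and parabolic subgroup $P'=L_2C$.

Characters of $N_1$ correspond to cubic forms $c_0X^3+c_1X^2Y+c_2XY^2+c_3Y^3$, where $c_i$ is dual to the root $ia+b$. The group $L_1\simeq GL_2$ acts by substitution twisted by $\det^{-1}$ \cite{ggs}. Let $\psi_0$ correspond to $XY(X+Y)$. Its stabilizer in $L_1$ is a group $S_3\subset L_1(\OO)$. One transposition $r\in S_3$ lies in $P_2$. Another, $t$, normalizes $T'$, $N'$ and $G'$ and interchanges $b$ and $3a+b$.

For a smooth representation $\Pi$ of $Z$, put $\Pi_0=\Pi_{N_1,\psi_0}$ and $R'=\C[T'/T'(\OO)]$.

\begin{lemma}\label{jacquet}
If $\Pi_{T'(\OO)N''}=0$, then $(\Pi_{N'})^{T'(\OO)}\simeq R'\otimes\Pi_0$. In particular $\dim\Pi_{B'}=\dim\Pi_0$.
\end{lemma}

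\begin{proof}
The space $\Pi_{N'}$ consists of the sections of a $T'$-equivariant sheaf on the $(c_1,c_2)$-plane. Its restriction to the axis $c_2=0$ is $\Pi_{N''}$, and $t$ carries this to the other axis. So neither axis contributes $T'(\OO)$-invariants. On the complement of the axes, $T'$ acts simply transitively.
\end{proof}

The representation $\tau=G_2[1]$ is cuspidal of degree $q(q-1)^2(q^2-q+1)/6$. It has no Whittaker vector, because it is unipotent and is not the Steinberg representation \cite{carter}.

\begin{lemma}\label{tau}
The space $\tau^{N_2'(k)}$ is zero, and $\tau^{B'(k)}$ is a line fixed by $G'(k)$. For $\Pi=\ind_{Z(\OO)}^Z\tau$ we have $\Pi_{N_2'}=0$ and $\dim\Pi_0=1$.
\end{lemma}

\begin{proof}
Until the last paragraph we work over $k$. Decompose $\tau^{N_2'}$ under $N_2/N_2'\simeq k^2$. The trivial character is absent by cuspidality. The others are conjugate under $L_2$ to one supported on $U_a$, whose eigenspace is stable under $U_b$. An eigenvector of $U_b$ there would be a Whittaker vector or would be fixed by $N_1$. So $\tau^{N_2'}=0$. A form with a repeated root is conjugate to one with $c_2=c_3=0$, so no such form occurs in $\tau|_{N_1}$.

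The remaining forms make three orbits, with stabilizers of orders $6$, $2$ and $3$. The first orbit is that of $\psi_0$. Let $n_1,n_2,n_3$ be their multiplicities in $\tau$, and put $n=n_1+3n_2+2n_3$. The center of the Heisenberg group $N_1$ has $q-1$ nontrivial characters. Their eigenspaces all have the same dimension, which is a multiple $q^2d$ of $q^2$. Since $|L_1|=q(q-1)^2(q+1)$, comparing dimensions gives
\[ (q-1)(q^2-q+1)=(q^2-1)n+6qd. \]
Thus $n\equiv1\pmod q$ and $n<q$. So $n_1=1$ and $n_2=n_3=0$. As in Lemma~\ref{jacquet}, it follows that $\tau^{B'}$ is a line.

Now consider the eigenspace of $U_{2a+b}$ in $\tau^C$ given by $c_2=1$. It has the form $\bar\eta\otimes\tau'$, where $\bar\eta$ is the $q$-dimensional Weil representation and $\tau'$ is a representation of $SL_2\subset L_2$. Its dimension is the number of forms $X(c_0X^2+c_1XY+Y^2)$ with three distinct rational roots, which is $q(q-1)/2$. So $\dim\tau'=(q-1)/2$. The group $L_2/SL_2$ permutes the $q-1$ nonzero eigenspaces simply transitively. Hence
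\[ \tau^{B'}\simeq(\bar\eta\otimes\tau')^{B'\cap SL_2},\qquad\tau^{P'}\simeq(\bar\eta\otimes\tau')^{SL_2}. \]

The Borel subgroup fixes no vector in $\bar\eta$, so $SL_2$ acts nontrivially on $\tau'$. Therefore $\tau'$ is one of the two cuspidal representations of degree $(q-1)/2$. Both have the central character of the odd part $\bar\eta^-$, and they share no character of $U_b$. The Borel-fixed vector therefore forces $\tau'$ to be dual to $\bar\eta^-$, and then that vector is fixed by $SL_2$. So the line $\tau^{B'}$ is fixed by $P'$. It is stable under $t$, so it is also fixed by $tP't^{-1}$, and hence by $G'$.

Finally we pass to $F$. Since $Z=Z(\OO)P_2$ and $N_2'$ is normal in $P_2$, Mackey's formula gives $\Pi_{N_2'}=0$. Similarly $\Pi_0$ is the sum of the spaces $\tau_{N_1(\OO),l\psi_0}$ over $l\in L_1(\OO)\bs L_1$. Normalize so that the integral forms are those trivial on $N_1(\p)$. A summand vanishes unless $l\psi_0$ is integral with distinct roots modulo $\p$. These roots are rational, so $l\psi_0$ is then conjugate to $\psi_0$ under $L_1(\OO)$. Since $S_3\subset L_1(\OO)$, only $l=1$ contributes, and it contributes $n_1=1$.
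\end{proof}

The next lemma will exclude a two-dimensional module in type $F_4$.

\begin{lemma}\label{twodim}
Let $\Pi$ be a smooth representation of $Z$ with $\Pi_{T'(\OO)N''}=0$, $\dim\Pi_0=2$ and $\dim\Pi_{P'}=1$. Then $\Pi_{G'}\neq0$.
\end{lemma}

\begin{proof}
Let $I'$ be the Iwahori subgroup of $G'$ attached to $B'$. Let $T_i$, $\cA_i$ and $z_i=\pi^{\alpha^\vee}$ ($i=1,2$) belong to its simple roots $\alpha=b$ and $\alpha=3a+b$. Then $R'=\C[z_1^{\pm1},z_2^{\pm1}]$. The Jacquet maps
\[ \Pi^{I'}\longrightarrow(\Pi_C)^{I'\cap L_2}\longrightarrow(\Pi_{N'})^{T'(\OO)} \]
are bijective. They are compatible with $R'$ after the usual normalization, and the first commutes with $T_1$ \cite{bk}. By Lemma~\ref{jacquet} we may write $\Pi^{I'}=R'\otimes\Pi_0$.

We first construct an idempotent commuting with $T_1$. Let $\Pi^\circ\subset\Pi_C$ be the part supported on $c_2\neq0$. The quotient $\Pi_{N_2'}$ has no $(I'\cap L_2)$-fixed vectors, by our first hypothesis. So $\Pi^\circ$ and $\Pi_C$ have the same Iwahori component. By \cite{weissman},
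\[ \Pi^\circ=\ind_{SL_2N_2}^{P_2}(\eta\otimes\Pi'), \]
where $\eta=\eta^+\oplus\eta^-$ is the Weil representation and $\Pi'$ is a genuine representation of the metaplectic group. Then $\dim(\eta\otimes\Pi')_{SL_2}=\dim\Pi_{P'}=1$.

Suppose $\Pi'$ mapped onto the dual of $\eta^+$. Evaluation at $0$ in both Schr\"odinger models would give a nonzero functional on $\eta\otimes\Pi'$, invariant under $U_{a+b}$, $U_b$ and $T'(\OO)\cap SL_2$. This would give $T'(\OO)$-invariants on the axis $c_1=0$, and there are none. So $\Pi'$ maps onto the dual of $\eta^-$, with multiplicity one. That representation is supercuspidal and hence splits off.

The projection onto it induces an idempotent $P_2$-endomorphism of $\Pi^\circ$. This acts on $R'\otimes\Pi_0$ as $1\otimes p_1$, commuting with $T_1$, and $p_1$ commutes with $r$. The fibre of $\eta$ at $c_1=1$ is a character $\theta$ of $U_b$, so $\Pi_0=\Pi'_{U_b,\theta^{-1}}$. The dual of $\eta^-$ has a one-dimensional Whittaker quotient for $\theta^{-1}$. Hence $p_1$ has rank one. Put $p_2=tp_1t^{-1}$.

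It follows that $\cA_1$ acts on $1\otimes\Pi_0$ by $a_+p_1+a_-(1-p_1)$ with $a_\pm\in R'$. By (\ref{intertwiner}), $a_\pm\cdot s_1a_\pm=(q-z_1)(q-z_1^{-1})$. By unique factorization, each $a_\pm$ has the form $\pm z_1^j(q-z_1)$ or $\pm z_1^j(q-z_1^{-1})$. Conjugating by $t$, we see that $\cA_i$ acts on $1\otimes\Pi_0$ by $D_i(z_i)$, where
\[ D_i(z)=a_+(z)p_i+a_-(z)(1-p_i). \]
A functional on which $R'$ acts by a character with $z_i=q$ has $T_i$-eigenvalue $q$ if and only if it kills the image of $\cA_i$. So $\dim\Pi_{P'}=1$ says that exactly one of $a_\pm$ vanishes at $q$. Replacing $p_i$ by $1-p_i$ if necessary, we take it to be $a_+$.

Suppose the $S_3$-module $\Pi_0$ is a sum of characters. Then $t$ acts as $r$ does, so $p_1=p_2$. Apply $p_1$ and put $z_1=z_2=q$. This is a nonzero map from $\Pi^{I'}$ to the Hecke module of the trivial representation, so $\Pi_{G'}\neq0$.

Otherwise $\Pi_0$ is the reflection representation. Then $p_1$ and $p_2$ are corresponding eigenprojections of two different transpositions, so $\operatorname{tr}(p_1p_2)=1/4$. The braid relation reads
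\[ D_1(z_1)D_2(z_1z_2)D_1(z_2)=D_2(z_2)D_1(z_1z_2)D_2(z_1). \]
At $z_1=z_2=q$ it becomes $c\,(1-p_1)=c\,(1-p_2)$, where
\[ c=\tfrac14a_-(q)^2\bigl(3a_+(q^2)+a_-(q^2)\bigr). \]
Since $p_1\neq p_2$, we get $a_-(q^2)/a_+(q^2)=-3$. But this ratio is $\pm q^m(q^2+q+1)$ for some integer $m$. As $q^2+q+1$ is prime to $q$ and exceeds $3$, this case does not occur.
\end{proof}

Now let $G=F_4$, with long simple roots $\alpha_1,\alpha_2$ and short simple roots $\alpha_3,\alpha_4$. The orbit $\tilde A_2$ has labels $0002$. Here $L=GSpin_7$, with $\alpha_1=e_1-e_2$, $\alpha_2=e_2-e_3$ and $\alpha_3=e_3$. The space $\g_2$ is the spin representation, with weights $\frac12(\pm1,\pm1,\pm1)$, and the open orbit consists of the anisotropic vectors. The lowest weight vector is $X_{\alpha_4}$.

Let $A_0$ be the sum of the highest and lowest root vectors in $\g_2$. Its stabilizer in $L$ is the group $Z$ above. On $T'$ we have $b=\alpha_1$, $3a+b=\alpha_2$ and $2a+b=-e_3$. The group $U_{2a+b}$ lies in the product of the root groups of $-e_3$ and $e_1+e_2$.

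\begin{lemma}\label{spinor}
Every anisotropic vector in $\g_2$ is conjugate to $A_0$ under $L$. For $A=A_0$ the following hold.
\begin{enumerate}
\item The $Z$-orbit of the base point of $\BB$ is the complement of a proper subvariety. The $Z$-orbit of $Bs_{\alpha_3}$ is dense in that subvariety. The stabilizers of these two points are $B'$ and $T'N''$.
\item $Z\cap Q_{\alpha_1}=P'$ and $Z\cap Q_{\{\alpha_1,\alpha_2\}}=G'$.
\item $I\cap L=(I\cap B_L)(I\cap Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the weights lexicographically. Two distinct weights that are not opposite differ by a root. Let $\mu$ be the lowest weight occurring in an anisotropic vector. Using positive root groups in increasing order, we can clear all coordinates except those at $\pm\mu$. The torus then scales these two independently, because the two corresponding roots of $F_4$ extend to a basis of the root lattice.

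So the anisotropic vectors with nonzero lowest coordinate form the $B_L$-orbit of $A_0$. Those with zero lowest coordinate and nonzero next coordinate form the $B_L$-orbit of $s_{\alpha_3}A_0$. This proves the first assertion and identifies the orbits in (1). The two stabilizers have dimensions $13-8$ and $13-7$. Each is the product of $T'$ and a unipotent group, and they contain $B'$ and $T'N''$ respectively. This proves (1).

For (2), note that $Q_{\alpha_1}\cap L=B_LP'$ and $Q_{\{\alpha_1,\alpha_2\}}\cap L=B_LG'$. For (3), the map $B_L\to\g_2$, $x\mapsto xA_0$, is smooth at the identity over $\OO$. Indeed the torus moves the two extreme coordinates, and the roots $e_i$ and $e_i+e_j$ move the other six. Now apply Hensel's lemma.
\end{proof}

For any compact open $Z_0\subset Z$, any finite dimensional smooth representation $\tau$ of $Z_0$ and any closed subgroup $D\subset Z$, Mackey's formula gives
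\begin{equation}\label{mackey}
\dim(\ind_{Z_0}^Z\tau)_D=\sum_{g\in Z_0\bs Z/D}\dim\tau^{Z_0\cap gDg^{-1}}.
\end{equation}

\section{Proof of Theorem~\ref{models}}\label{existence}

For a simple root $\alpha$ put $K_\alpha=I\cup Is_\alpha I$.

\begin{proposition}\label{criterion}
Let $(S,\sigma)$ be a Gelfand-Graev pair, $\varepsilon$ a character of $\HH_0$ and $0\neq v_0\in\sigma$. Assume the following.
\begin{enumerate}
\item The relevant points of $\BB$ form the $Z_0$-orbit of the base point, and $\sigma^{Z_0\cap B}=\C v_0$.
\item $I=(I\cap B)(I\cap S)$, and $I\cap S$ fixes $v_0$.
\item If $\varepsilon(T_\alpha)=q$, then the stabilizer of $v_0$ in $K_\alpha\cap S$ is transitive on $I\bs K_\alpha$. If $\varepsilon(T_\alpha)=-1$, then $\sigma^{K_\alpha\cap S}=0$.
\end{enumerate}
Then there is an isomorphism $V_\varepsilon\to\VV$ sending $1$ to $\xi=[\phi_1\otimes v_0]$.
\end{proposition}

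\begin{proof}
By (1) and Proposition~\ref{bigcell}, only the open orbit $BS$ contributes to $\VV$. The space $T(\OO)N\bs BS$ is a disjoint union of copies of $(S\cap B)\bs S$, permuted simply transitively by $T/T(\OO)$. Each copy contributes $\C v_0$. By (2), $\phi_1$ is the characteristic function of $T(\OO)N(I\cap S)$. So $\xi$ is a nonzero element in the contribution of one copy, and $\VV$ is free over $R$ on $\xi$.

We have $(1+T_\alpha)\xi=[1_{K_\alpha}\otimes v_0]$. If $\varepsilon(T_\alpha)=q$, then $1_{K_\alpha}$ is a sum of $q+1$ translates of $1_I$ by elements of $S$ fixing $v_0$. This gives $T_\alpha\xi=q\xi$. If $\varepsilon(T_\alpha)=-1$, we may replace $v_0$ by its average over $K_\alpha\cap S$, which is zero. This gives $T_\alpha\xi=-\xi$. The resulting $\HH$-map $V_\varepsilon\to\VV$ sends an $R$-basis to an $R$-basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{models}]
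We verify the hypotheses of Proposition~\ref{criterion} for $\varepsilon=\es$. The last statement of the theorem then follows from (\ref{tensor}). In each case $A$ is a sum of root vectors for certain roots $\gamma$. We scale $A$ and $\psi$ so that the character of each $U_{-\gamma}\simeq F$ is trivial on $\p$ but not on $\OO$. If $\gamma$ is simple, then $U_{-\gamma}(\OO)\subset K_\gamma\cap S$ acts by a nontrivial character, so (3) holds for $\gamma$.

\emph{Types $C_n$ and $G_2$.} The long simple root $\beta$ has label $0$, and its neighbour $\alpha$ has label $1$. The other simple roots have label $2$. The roots $\gamma$ are these other simple roots together with $2\alpha+\beta$. The group $Z_0=SL_2(\OO)$ belongs to $\beta$ and acts transitively on $\BB=\mathbb{P}^1(F)$.

The metaplectic cover splits over $SL_2(\OO)$, so $\eta_A$ extends to $S$ as the Weil representation on $C_c^\infty(F)$ \cite{mvw}. For a character $\psi_1$ trivial on $\p$ but not on $\OO$, and a unit $u$, we have
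\[ x_{-\alpha}(t)f(y)=\psi_1(ty)f(y),\qquad x_\beta(t)f(y)=\psi_1(uty^2)f(y). \]
The torus of $Z_0$ scales $y$ by units, up to a scalar factor. The space fixed by $I\cap U$ consists of the functions on $\OO/\p$, and it is the Weil representation $\bar\eta$ of $SL_2(k)$. Let $\tau$ be dual to its odd part $\bar\eta^-$. Let $v_0\in\bar\eta^-\otimes\tau$ be the canonical $Z_0$-fixed vector.

View $\sigma$ as a space of $\tau$-valued functions on $F$. The characters of $U_\beta(\OO)$ in $\tau$ are $t\mapsto\psi_1(-uty^2)$ with $y\in k^\times/\pm1$, each occurring once. So a function fixed by $Z_0\cap B$ is supported on $\OO^\times$ and is determined by its value at $1$, which lies in a fixed line. This proves (1).

Condition (2) follows from the Iwahori factorization. Condition (3) holds for $\beta$ because $Z_0$ fixes $v_0$. For $\alpha$, a vector fixed by $K_\alpha\cap S$ is a multiple of $v_0$ fixed by $U_{-\alpha}(\OO)$. But $v_0$ is supported on $\OO^\times$, so it is not fixed by this group.

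\emph{Type $F_4$.} Take $A=A_0$, so that $\eta_A$ is a character, and let $v_0$ span $\tau^{B'(k)}$. By Lemma~\ref{tau} and (\ref{mackey}), the $Z$-orbit of $Bs_{\alpha_3}$ has no relevant point, since its stabilizer contains $N_2'$. The relevant set is open, so by Lemma~\ref{spinor}(1) it lies in the open $Z$-orbit. Lemmas~\ref{jacquet} and~\ref{tau} show that the sum (\ref{mackey}) for $D=B'$ equals $1$. The term $g=1$ is nonzero, so (1) holds.

Condition (2) follows from Lemma~\ref{spinor}(3), since $I\cap Z$ reduces into $B'(k)$. Condition (3) holds for $\alpha_1$ and $\alpha_2$ because $G'(\OO)$ fixes $v_0$. It holds for $\alpha_3$ because $N_2'(\OO)\subset K_{\alpha_3}\cap S$ fixes no vector of $\tau$. The root $\alpha_4$ is one of the roots $\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first dispose of two kinds of orbits.

\begin{lemma}\label{orthogonal}
Suppose that $\BB=\BB'\times\operatorname{Fl}(V)$, where $\operatorname{Fl}(V)$ is the variety of complete flags in a nondegenerate quadratic space $V$ of dimension $n\geq3$. Suppose that $Z$ acts on $\operatorname{Fl}(V)$ through $O(V)/\pm1$, and that $\operatorname{Lie}Z$ contains $\mathfrak{so}(V)$ acting trivially on $\BB'$. If $0<\dim\YY<\infty$, then $n\leq4$ and $\dim\YY\geq n$.
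\end{lemma}

\begin{proof}
Let $x=(x',f)$ be relevant. Its orbit is open, so the flag $f$ comes from an orthogonal basis $v_1,\dots,v_n$. The stabilizer of $f$ in $O(V)/\pm1$ is the finite group $\Gamma$ of sign changes.

Suppose $V$ is isotropic. The $F$-rational nilpotent elements of Jordan type $(3,1^{n-3})$ then have a conjugacy class that is Zariski dense in an irreducible variety spanning $\mathfrak{so}(V)$. So one of them, $X$, commutes with no nontrivial $\gamma\in\Gamma$. Put $u_t=\exp(tX)\in Z$. For $\gamma\neq1$ the matrix $u_t^{-1}\gamma u_t$ is a nonconstant polynomial in $t$, so it leaves the compact image of $Z_0$ when $|t|$ is large. For such $t$, the stabilizer of $xu_t$ in $Z_0$ acts trivially on $\operatorname{Fl}(V)$ and fixes $x'$. It is therefore contained in $Z_x$, and $xu_t$ is relevant. These points lie in infinitely many $Z_0$-orbits, contrary to Lemma~\ref{compact}.

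So $V$ is anisotropic and $n\leq4$. Since $p$ is odd, a ternary form $\langle c,c,c\rangle$ is isotropic. Hence the norms of the $v_i$ are not all in one square class. Permuting the $v_i$ gives at least $n$ flags inequivalent under $O(V)$. The corresponding points of $\BB$ all have stabilizer $Z_x$, so $\dim\YY\geq n$.
\end{proof}

\begin{lemma}\label{minimal}
If $A$ is a long root vector in type $G_2$ or $F_4$, then $\YY$ is zero or infinite dimensional.
\end{lemma}

\begin{proof}
Here $Z$ is $SL_2$ or $Sp_6$, and it is the derived group of $L$. The symplectic space $\g_{-1}$ is the symmetric cube or the primitive exterior cube of the standard representation. Suppose that $\YY$ is finite dimensional and $x\in\BB$ is relevant. Then $0<\dim\sigma^{Z_x}<\infty$.

The group $Z_x$ lies in a Siegel parabolic subgroup $MN_S$ of $Z$. The center of $M$ gives a grading
\[ \g_{-1}=W_3\oplus W_1\oplus W_{-1}\oplus W_{-3},\qquad\dim W_{\pm3}=1. \]
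The subspace $\Lambda=W_3\oplus W_1$ is a Lagrangian stable under $MN_S$. For $0\neq v\in W_{-3}$, the group $N_S$ acts simply transitively on $v+W_{-1}$ modulo $\Lambda$.

In the Schr\"odinger model, $\sigma$ is a space of vector-valued functions on $X=\g_{-1}/\Lambda$. Apply Lemma~\ref{compact} to $Z_x$ acting on $X$. The set $X'$ is nonempty, open and compact. So it contains a point $\xi$ with nonzero $W_{-3}$-component. After conjugating $M$ by $N_S$, we may assume that $\xi$ is the image of some $v\in W_{-3}$.

The stabilizer of $\xi$ in $MN_S$ lies in $M$ and fixes $v$. It therefore commutes with the operators $\exp(tv)$, which translate along the line $F\xi$. It is also the stabilizer of each nonzero multiple of $\xi$. So $F^\times\xi\subset X'$, contradicting compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All entries of the table occur. For $\sign$, apply Proposition~\ref{criterion} to a regular $A$, with $Z_0$ the center of $G$ acting trivially. For $\el$ on $SO_{2n+1}$, use the unramified Bessel model \cite{bbf,cs2}. For $\es$, use Theorem~\ref{models}, noting that $SO_5$ has type $C_2$.

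Conversely, suppose that $A\neq0$, $\VV\simeq V_E$ and $E\neq\sign$. By (\ref{mJ}) and Proposition~\ref{bigcell}, $\dim\YY=\dim E$. Some $T_\alpha$ has the eigenvalue $q$ on $E$. Generators for simple roots of the same length are conjugate in $\HH_0$, so they all have this eigenvalue. By Proposition~\ref{lines}, all simple roots of this length have label $0$. We call this the \emph{free} length.

Since $A\neq0$, some label is nonzero. So there is a second root length, and its generators act on $E$ by $-1$. Thus $E$ is an irreducible module for the Hecke algebra of the symmetric group generated by the free simple reflections. If there is only one free simple root, $E$ is $\el$ or $\es$. Comparing with the table, the following cases remain. The weighted Dynkin diagrams and centralizers are taken from \cite{carter}.

\emph{$SO_{2n+1}$ with $n\geq3$, long roots free.} The neutral element has eigenvalues $j$ and $-j$, each $n$ times, and $0$ once on the standard representation, where $j$ is the nonzero label. The value $j=2$ would require the eigenvalue $0$ to occur at least $n$ times. So $j=1$. Then $L=GL(V)$, and $A$ is a symplectic form on the $n$-dimensional space $V$, so $n\geq4$. Consider a line of flags in which the plane $V_2$ varies between $V_1$ and $V_3$. It has an $F$-point with $V_2$ isotropic. This contradicts Proposition~\ref{lines}.

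\emph{$Sp_{2n}$ with $n\geq3$, short roots free.} Now $A$ has Jordan type $(2^n)$, and $L=GL(V)$, $Z=O(V)$. Lemma~\ref{orthogonal} gives $n\leq4$ and $\dim E\geq n$. But the irreducible representations of $S_3$ and $S_4$ have dimension at most $2$ and $3$.

\emph{$G_2$, short root free.} The orbit is $A_1$ or $G_2(a_1)$. The first is excluded by Lemma~\ref{minimal}. For the second, $Z$ is finite and has no open orbit on $\BB=\mathbb{P}^1$.

\emph{$F_4$.} Here $\dim E\leq2$. There are eight nonzero diagrams that vanish on one root length.
\[
\begin{array}{c|c|c|c|l}
\text{labels}&\text{orbit}&\dim\BB&\dim Z&\text{argument}\\ \hline
1000&A_1&9&21&\text{Lemma~\ref{minimal}}\\
2000&A_2&9&8&\text{no open orbit}\\
0100&A_1+\tilde A_1&4&6&\text{Lemma~\ref{orthogonal}}\\
0200&F_4(a_3)&4&0&\text{no open orbit}\\
2200&B_3&3&3&\text{Lemma~\ref{orthogonal}}\\
0010&A_2+\tilde A_1&4&3&\text{no open orbit}\\
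0001&\tilde A_1&9&15&\text{Proposition~\ref{lines}}\\
0002&\tilde A_2&9&14&\text{Lemma~\ref{twodim}}
\end{array}
\]
If $\dim Z<\dim\BB$, there is no open orbit and $\YY=0$. For $0100$ and $2200$, the factor $SL_3$ of $L$ with roots $\alpha_3,\alpha_4$ acts on $\g_2$ through the space of ternary quadratic forms, plus a trivial line in the second case. The component of $A$ is a nondegenerate form. So Lemma~\ref{orthogonal} applies with $n=3$, and gives the impossible bound $\dim E\geq3$.

For $0001$, the space $\g_2$ is the seven-dimensional representation of $Spin_7$, and $\BB$ is its variety of isotropic flags. On a line of type $\alpha_1$, the first subspace $V_1$ varies in a plane. So there is an $F$-point with $V_1$ orthogonal to $A$, contrary to Proposition~\ref{lines}.

For $0002$, either $E=\es$, which is in the table, or $\dim E=2$. In the second case (\ref{mJ}) gives
\[ m_\emptyset=2,\qquad m_{\alpha_1}=1,\qquad m_{\{\alpha_1,\alpha_2\}}=0. \]
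By Lemma~\ref{spinor} we may take $A=A_0$. Put $\Pi=\ind_{Z_0}^Z(\sigma|_{Z_0})$. All relevant points of $\BB$ lie in the open $Z$-orbit, so (\ref{mackey}) vanishes for $D=T'N''$. Compact subgroups of $T'N''$ lie in $T'(\OO)N''$, and it follows that $\Pi_{T'(\OO)N''}=0$.

For the three sets $J$ above, every relevant point of $Q_J\bs G$ lies under relevant points of $B\bs G$. Up to $U$, it is therefore in the $Z$-orbit of the base point. Lemmas~\ref{compact} and~\ref{spinor} and formula (\ref{mackey}) now give
\[ \dim\Pi_{B'}=2,\qquad\dim\Pi_{P'}=1,\qquad\Pi_{G'}=0. \]
This contradicts Lemmas~\ref{jacquet} and~\ref{twodim}, and completes the proof.
\end{proof}

\section{Formulas for distinguished vectors}

With Theorem~\ref{models} in hand, the evaluation follows the argument of \cite{bbf}. We include it because our normalizations differ from theirs.

\begin{proof}[Proof of Theorem~\ref{formula}]
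For dominant $\lambda$ we have $1_{I\pi^\lambda I}=\delta_B^{-1/2}(\pi^\lambda)\,\pi^\lambda$ in $\HH$ \cite{hkp}, and $I\pi^\lambda(I\cap B)=I\pi^\lambda$. By condition (2) of Proposition~\ref{criterion}, $I\pi^\lambda I$ is a disjoint union of $\delta_B^{-1}(\pi^\lambda)$ cosets $I\pi^\lambda s$ with $s\in I\cap S$. The functional $\LL$ is invariant under $I\cap S$. Hence
\[ \LL(\phi_w*1_{I\pi^\lambda I})=\delta_B^{-1}(\pi^\lambda)\,\LL(\pi^{-\lambda}\phi_w). \]
Since $\phi_w=\phi_1*T_w$, the first formula follows.

For the second we compute $\Theta=\sum_wT_w$ as an operator on $V_{\es}\simeq R$. By (\ref{bernstein}),
\[ 1+T_\alpha=\begin{cases}c_\alpha(1-s_\alpha)&\text{if $\alpha$ is short,}\\(1+s_\alpha)c_\alpha&\text{if $\alpha$ is long.}\end{cases} \]
Let $D$ be the product of the $c_\alpha$ over the short positive roots. Each $1+T_\alpha$ is a left factor of $\Theta$. The function $D$ is fixed by $s_\alpha$ if $\alpha$ is long, and $D/c_\alpha$ is fixed by $s_\alpha$ if $\alpha$ is short. So $s_\alpha D^{-1}\Theta=\chi(s_\alpha)D^{-1}\Theta$ for every simple $\alpha$. It follows that
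\[ \Theta f=D\sum_w\chi(w)\,w(\theta f) \]
for a single rational function $\theta$. Only $T_{w_0}$ contributes to the coefficient of the long element $w_0$ in $\Theta$. That coefficient is $\chi(w_0)D\prod c_{-\alpha}$, the product being over the long positive roots. Hence $\theta=\prod c_\alpha$ over the same roots.
\end{proof}

We close with three examples concerning the orthogonal groups and their isogenies.

\begin{example}
For $SO_{2n+1}$, the spherical vector in $V_{\es}$ was matched in \cite{bbf} with Sakellaridis' formula for the Shalika model \cite{sakellaridis}. The authors asked for a corresponding functional on $SO_{2n+1}$ itself. For $n=2$, Theorem~\ref{models} supplies one, attached to the Heisenberg unipotent radical. For $n\geq3$, Theorem~\ref{main} shows that no Gelfand-Graev pair with $A\neq0$ does so.
\end{example}

\begin{example}\label{so7}
The group $SO_7$ is the adjoint quotient of the Levi subgroup $L\subset F_4$ used above. Take $S=G_2(\OO)\subset SO_7$ and $\sigma=G_2[1]$. The proof of Theorem~\ref{models} applies with $U$ omitted, and gives $\VV(S,\sigma)\simeq V_{\es}$. So the fourth character of $SO_7$ has a unique model on a subgroup that is not open, although it is not a Gelfand-Graev model.
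\end{example}

\begin{example}\label{sp4}
Let $G=Sp_4$ and $q\equiv1\pmod4$. Then $\el$ has no Gelfand-Graev model with $A\neq0$, in contrast with $SO_5$. Indeed, Proposition~\ref{lines} forces $A$ to be an anisotropic binary quadratic form. Since $-1$ is a square, the two vectors of an orthogonal basis have norms in different square classes. Interchanging them changes the orbit and preserves the stabilizer. So $\dim\YY$ is even, and cannot equal $1$.
\end{example}

\end{document}
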